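\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ses}[3]{0\to #1\to #2\to #3\to 0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Curve sections of the secant variety of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the secant variety of a smooth curve of genus $g$, embedded by a complete linear system of degree at least $2g+3$, is arithmetically Cohen-Macaulay. The proof cuts the secant variety down to a curve that avoids its singularities.
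\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed of characteristic $0$. By Castelnuovo's theorem, a complete linear system of degree at least $2g+1$ embeds a smooth curve of genus $g$ as an arithmetically Cohen-Macaulay (ACM) variety. The purpose of this note is to give a short proof of the corresponding theorem for the secant variety.

\begin{thm}[Sidman and Vermeire \cite{SV1}]\label{main}
Let $C$ be a smooth projective curve of genus $g$, embedded in $\PP^n$ by the complete linear system of a line bundle of degree $d\geq 2g+3$. Then the secant variety $\Sigma$ of $C$ is ACM.
\end{thm}

The threefold $\Sigma$ is singular only along $C$, and a general linear space $\Lambda$ of codimension two misses $C$. The ACM property lifts from hyperplane sections of positive dimension, with no assumption on singularities. It is therefore enough to prove a statement about one curve.

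\begin{thm}\label{section}
In the setting of Theorem~\ref{main}, let $\Lambda\subset\PP^n$ be a general linear space of codimension two and let $\Gamma=\Sigma\cap\Lambda$. Then $H^1(\Lambda,\I_{\Gamma/\Lambda}(m))=0$ for every integer $m$.
\end{thm}

We recall how Theorem~\ref{main} has been proved before. The argument in \cite{SV1} uses Bertram's blowups \cite{Ber}, the regularity theorem of \cite{Ver}, and Kawamata-Viehweg vanishing. It also needs $\Sigma$ to be normal (see \cite{SV2}), which was established by Ullery \cite{Ull}. Ein, Niu and Park \cite{ENP1} extended the theorem to higher secant varieties, and they completed the Cohen-Macaulay part of their argument, in two ways, in \cite{ENP2}. Choi, Lacini, Park and Sheridan \cite{CLPS} found a quicker route to two of the main steps, projective normality and the vanishing of certain higher direct images on a resolution of $\Sigma$. Each of these approaches compares $\Sigma$ with a resolution along the singular locus, and then needs further arguments for the cohomology of $\mO_\Sigma(m)$ with $m\leq 0$.

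The proof below has neither step. It uses no normality theorem, no higher direct images, and no vanishing theorem of Kodaira type. Its inputs are Castelnuovo's theorem and textbook facts such as Bertini's theorem, Serre duality and the K\"unneth formula. It treats only the first secant variety.

Several ingredients come from earlier work. The curve $\Gamma$ appears in \cite[\S 4]{SV1}, where its properties are deduced from Theorem~\ref{main}; we argue in the other direction. The lifting statement, Lemma~\ref{lift}, is standard \cite[\S 1.3]{Mig}. Proposition~\ref{vanishing} is a special case of the vanishing theorem of \cite[\S 4]{ENP1}, which builds on work of Rathmann \cite{Rat}. We prove it directly, by Serre duality on a bundle of rank two. The filtration by general points that produces this bundle goes back to Green and Lazarsfeld \cite{GL}, and general points play a similar role in \cite{ENP1}. Passing from such a vanishing to generation by quadrics times forms, through a Koszul complex, follows the pattern of \cite{CLPS}. What is new here is the reduction to $\Gamma$, the elementary treatment of $\Gamma$ in degrees at most two, and the short proof of Proposition~\ref{vanishing}.

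In \S 2 we prove the lifting lemma and fix notation on the symmetric square of $C$. In \S 3 we describe $\Gamma$ by means of a divisor on the symmetric square, and prove Theorem~\ref{section} first for $m\leq 2$ and then for $m\geq 3$.

\section{Setup and notation}

We write $\PP(V)$ for the space of one-dimensional quotients of $V$. A closed subscheme $Z\subset\PP^r$ of dimension $e\geq 1$ is ACM if and only if $H^i(\I_Z(m))=0$ for $1\leq i\leq e$ and all $m$ \cite[Ex.~18.16]{Eis}. If $Z$ is integral, then $H^1(\I_Z(m))=0$ for $m\leq 0$, because $H^0(\mO_Z)=\K$ and $H^0(\mO_Z(m))=0$ for $m<0$. If moreover $H$ is a hyperplane not containing $Z$, there is an exact sequence
\begin{equation}\label{restrict}
\ses{\I_Z(m-1)}{\I_Z(m)}{\I_{Z\cap H/H}(m)}.
\end{equation}

\begin{lemma}\label{lift}
Let $Z\subset\PP^r$ be integral of dimension $e\geq 2$, and let $H$ be a hyperplane not containing $Z$. If $Z\cap H$ is ACM, then so is $Z$.
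\end{lemma}

\begin{proof}
By (\ref{restrict}), the map $H^i(\I_Z(m-1))\to H^i(\I_Z(m))$ is surjective for $i=1$ and injective for $2\leq i\leq e$, for every $m$. For $i=1$ these groups vanish when $m\leq 0$. For $i\geq 2$ they vanish when $m\gg0$, by Serre vanishing. Hence they all vanish.
\end{proof}

Let $K$ be the canonical bundle of $C$. Let $X=S^2C$ be the smooth surface of effective divisors of degree two, $q:C\times C\to X$ the quotient map, and $p:C\times C\to C$ the first projection. The double cover $q$ is branched along $\Delta=\{2x : x\in C\}\cong C$, and
\[
q_*\mO_{C\times C}=\mO_X\oplus\mO_X(-\delta),\qquad 2\delta\sim\Delta .
\]
For $x\in C$ let $C_x=q(\{x\}\times C)$. To a line bundle $B$ on $C$ we attach three bundles on $X$:
\begin{itemize}
\item $E_B=q_*p^*B$, of rank two, with fiber $H^0(B|_\xi)$ at $\xi\in X$;
\item $T_B$, the invariant part of $q_*(B\boxtimes B)$, a line bundle with $q^*T_B=B\boxtimes B$;
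\item $A_B=T_B(-2\delta)$.
\end{itemize}
We use the standard formulas (see for example \cite[\S 3.1]{ENP1})
\begin{gather*}
T_{B\otimes B'}=T_B\otimes T_{B'},\qquad T_{\mO(x)}=\mO_X(C_x),\\
\det E_B=T_B(-\delta),\qquad \omega_X=T_K(-\delta).
\end{gather*}
The K\"unneth formula on $C\times C$ gives
\begin{equation}\label{kunneth}
\begin{gathered}
H^0(T_B)=\Sym^2H^0(B),\qquad H^1(T_B)=H^0(B)\otimes H^1(B),\\
H^2(T_B)=\wedge^2H^1(B),\qquad H^0(E_{B'}\otimes T_B)=H^0(B'\otimes B)\otimes H^0(B).
\end{gathered}
\end{equation}
In particular $h^1(\mO_X)=g$, and so $h^1(\mO_X(-\delta))=2g-g=g$. When $B$ is very ample, evaluation of sections defines a vector bundle $M_B$ by
\begin{equation}\label{kernel}
\ses{M_B}{H^0(B)\otimes\mO_X}{E_B}.
\end{equation}

We need Castelnuovo's theorem in the following form \cite{Mum}: if $\deg B\geq 2g+1$, then the multiplication map $\mu_B:\Sym^2H^0(B)\to H^0(B^2)$ is surjective.

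\begin{lemma}\label{A}
If $\deg B\geq 2g+1$, then $H^0(A_B)=\ker\mu_B$ and $H^1(A_B)=H^2(A_B)=0$.
\end{lemma}

\begin{proof}
Restriction to $\Delta$ gives $\ses{A_B}{T_B}{B^2}$. The last two terms have no higher cohomology, by (\ref{kunneth}) and $H^1(B)=H^1(B^2)=0$. The map on their global sections is the surjection $\mu_B$.
\end{proof}

\section{The secant variety is ACM}

The following assumption is in force for the rest of the paper.

\begin{hyp}\label{hyp}
The line bundle $L$ on $C$ has degree $d\geq 2g+3$, and $C$ is embedded in $\PP^n=\PP(V)$, where $V=H^0(L)$ and $n=d-g$.
\end{hyp}

We abbreviate $E_L$, $M_L$, $A_L$ to $E$, $M$, $A$. The morphism $\PP(E)\to\PP^n$ given by (\ref{kernel}) takes the fiber over $\xi$ to the line $\ell_\xi$ spanned by $\xi$, and its image is $\Sigma$. Since $L$ separates four points, a point outside $C$ lies on at most one $\ell_\xi$. Thus $\Sigma$ is an integral threefold.

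\subsection{The curve section}
Choose general $s,t\in V$, defining hyperplanes $H_1,H_2$. Put
\[
W=\langle s,t\rangle,\qquad U=V/W,\qquad \Lambda=H_1\cap H_2=\PP(U),\qquad \Gamma=\Sigma\cap\Lambda,
\]
so that $\dim U=n-1$. By Bertini's theorem, $\Sigma\cap H_1$ is an integral surface, $\Gamma$ is an integral curve, $C\cap H_1$ is reduced, and $C\cap\Lambda=\emptyset$. We write $\I_\Gamma$ for $\I_{\Gamma/\Lambda}$.

The map $W\otimes\mO_X\to E$ has rank at least one everywhere, since $s$ and $t$ have no common zero. It has rank two generically, since $s/t$ is not constant. Its matrix in suitable local bases is therefore $\diag(1,f)$ with $f\neq 0$. The local equations $f=0$ define a divisor $Y\in|\det E|$, and the cokernel of the map is a line bundle $N$ on $Y$. The points of $Y$ are the $\xi$ for which $\ell_\xi$ meets $\Lambda$.

\begin{lemma}\label{Y}
With this notation:
\begin{enumerate}
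\item There is an exact sequence $\ses{M}{U\otimes\mO_X}{N}$.
\item For each $m\geq 0$, the natural map $\Sym^mU\to H^0(Y,N^m)$ factors through an inclusion $H^0(\mO_\Gamma(m))\subseteq H^0(Y,N^m)$.
\item $A|_Y\cong N^2$, and there is an exact sequence
\[
\ses{\mO_X(-\delta)}{A}{N^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide the last two terms of (\ref{kernel}) by $W\otimes\mO_X$.

The surjection in (1) defines $\varphi:Y\to\Lambda$ with $\varphi^*\mO(1)=N$. It sends $\xi$ to the point $\ell_\xi\cap\Lambda$. The quotient $E|_Y\to N$ lifts $\varphi$ to $\PP(E)$, so $\varphi$ factors through the scheme $\Gamma$. It maps onto $\Gamma$ because the lines $\ell_\xi$ cover $\Sigma$. As $\Gamma$ is reduced, pullback of sections is injective, which proves (2).

For (3), consider the multiplication map $\Sym^2E\to E_{L^2}$, a surjection from a bundle of rank three to a bundle of rank two. Its kernel is the line bundle
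\[
(\det E)^3\otimes(\det E_{L^2})^{-1}=T_L(-2\delta)=A.
\]
The fiber of this kernel at $\xi$ is spanned by the quadratic form on $\ell_\xi$ whose zero scheme is $\xi$. The composition $A|_Y\to\Sym^2E|_Y\to N^2$ evaluates this form at $\varphi(\xi)$, which does not lie on $C$. So the composition vanishes nowhere and is an isomorphism. Finally, $A(-Y)=A\otimes(\det E)^{-1}=\mO_X(-\delta)$.
\end{proof}

\subsection{Vanishings for $m\leq 2$}
These follow from a dimension count and from the secant lines contained in $H_1$.

\begin{prop}\label{low}
Under Hypothesis~\ref{hyp}, the map $\Sym^2U\to H^0(Y,N^2)$ is an isomorphism, and $H^1(\I_\Gamma(m))=0$ for $m\leq 2$.
\end{prop}

\begin{proof}
The points of $C\cap H_1$ span $H_1$, because a section of $L$ vanishing on all of them is a multiple of $s$. Choose $n$ independent points among them, and represent them by vectors $e_1,\dots,e_n\in V^*$ with $t(e_i)=1$. For $i\neq j$, the point $[e_i-e_j]$ lies on a secant line and on $\Lambda$, hence on $\Gamma$. The vectors $v_i=e_i-e_n$, for $i<n$, form a basis of $U^*$, and $\Gamma$ contains all the points $[v_i]$ and $[v_i-v_j]$.

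A quadratic form that vanishes on the vectors of a basis and on their differences is zero. We apply this to $\Lambda$ and to the hyperplane $\Lambda'\subset\Lambda$ spanned by $v_1,\dots,v_{n-2}$, and obtain
\begin{equation}\label{noquadric}
H^0(\I_\Gamma(2))=0,\qquad H^0(\I_{\Gamma\cap\Lambda'/\Lambda'}(2))=0.
\end{equation}
The first equality and Lemma~\ref{Y}(2) give inclusions
\[
\Sym^2U\subseteq H^0(\mO_\Gamma(2))\subseteq H^0(Y,N^2).
\]
On the other hand, Lemma~\ref{A} gives
\[
h^0(A)=\binom{n+2}{2}-(2d+1-g)=\binom n2-g,
\]
so by Lemma~\ref{Y}(3)
\[
h^0(Y,N^2)\leq h^0(A)+h^1(\mO_X(-\delta))=\binom n2=\dim\Sym^2U.
\]
Both inclusions are therefore equalities, and $H^1(\I_\Gamma(2))=0$.

The curve $\Gamma$ contains $[v_{n-1}]$, so it does not lie in $\Lambda'$. By (\ref{restrict}) and the second equality in (\ref{noquadric}), $H^1(\I_\Gamma(1))$ injects into $H^1(\I_\Gamma(2))=0$. The vanishing for $m\leq0$ holds because $\Gamma$ is integral.
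\end{proof}

\subsection{Vanishings for $m\geq 3$}
All of the remaining degrees are controlled by two cohomology groups on $X$. This is where the bound $d\geq 2g+3$ is needed.

\begin{prop}\label{vanishing}
Under Hypothesis~\ref{hyp}, $H^1(M\otimes A)=0$ and $H^2(\wedge^2M\otimes A)=0$.
\end{prop}

\begin{proof}
Let $D=x_1+\dots+x_c$ be a sum of $c=d-g-3$ general points. Since $c\geq g$, we have $H^0(K(-D))=0$, and $L'=L(-D)$ is a general point of $\Pic^{g+3}(C)$. The line bundles $K(\xi-G)$, with $\xi\in X$ and $G$ effective of degree $g-3$, form a family of dimension at most $g-1$, so $L'$ is not one of them. Hence $H^1(L'(-\xi))=0$ for all $\xi\in X$. It follows that $L'$ is very ample, that $V'=H^0(L')$ has dimension four, and that $V/V'=H^0(L|_D)$. Thus $M'=M_{L'}$ has rank two.

Applying $q_*p^*$ to $\ses{L'}{L}{L|_D}$ gives
\[
\ses{E_{L'}}{E}{\textstyle\bigoplus_i\mO_{C_{x_i}}}.
\]
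The trivial bundles with fibers $V'$, $V$ and $V/V'$ surject onto these three terms, and the kernels form an exact sequence
\[
\ses{M'}{M}{\textstyle\bigoplus_i\mO_X(-C_{x_i})}.
\]
Therefore $M\otimes A$ has a filtration with quotients
\[
M'\otimes A,\qquad A_{L(-x_i)},
\]
and $\wedge^2M\otimes A$ has a filtration with quotients
\[
\det M'\otimes A,\qquad M'\otimes A_{L(-x_i)},\qquad A_{L(-x_i-x_j)}\quad(i<j).
\]
By Lemma~\ref{A}, the line bundles $A_{L(-x_i)}$ and $A_{L(-x_i-x_j)}$ have no higher cohomology.

For the other three quotients we use Serre duality. Since $\det M'=T_{L'}^{-1}(\delta)$, we have $\det M'\otimes A=T_{\mO(D)}(-\delta)$. Since $M'$ has rank two, $(M')^*=M'\otimes(\det M')^{-1}$. With $\omega_X=T_K(-\delta)$, this gives
\begin{align*}
H^2(\det M'\otimes A)^*&=H^0(T_{K(-D)}),\\
H^1(M'\otimes A)^*&=H^1(M'\otimes T_{K(-D)}),\\
H^2(M'\otimes A_{L(-x_i)})^*&=H^0(M'\otimes T_{K(x_i-D)}).
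\end{align*}
The first group is $\Sym^2H^0(K(-D))=0$. For the other two, tensor the sequence (\ref{kernel}) for $L'$ with $T_B$. By (\ref{kunneth}) we get an exact sequence
\begin{multline*}
0\to H^0(M'\otimes T_B)\to V'\otimes\Sym^2H^0(B)\xrightarrow{\ \alpha\ } H^0(L'\otimes B)\otimes H^0(B)\\
\to H^1(M'\otimes T_B)\to V'\otimes H^0(B)\otimes H^1(B).
\end{multline*}
For $B=K(-D)$ we have $H^0(B)=0$, so $H^1(M'\otimes T_B)=0$. For $B=K(x_i-D)$, the space $H^0(B)$ is zero or is spanned by one section $b$. In the latter case $\alpha(v\otimes b^2)=vb\otimes b$. In either case $\alpha$ is injective, so $H^0(M'\otimes T_B)=0$.
\end{proof}

\begin{prop}\label{high}
Under Hypothesis~\ref{hyp}, $H^1(\I_\Gamma(m))=0$ for $m\geq 3$.
\end{prop}

\begin{proof}
Put $k=m-2\geq1$. The sequence in Lemma~\ref{Y}(1) induces a complex
\[
\wedge^2M\otimes\Sym^{k-2}U\to M\otimes\Sym^{k-1}U\to\Sym^kU\otimes\mO_X\to N^k\to0,
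\]
whose first term is zero if $k=1$. This complex is exact. Indeed, $M\to U\otimes\mO_X$ has matrix $\diag(1,\dots,1,f)$ in suitable local bases, so locally we are looking at the degree $k$ part of the Koszul complex of the regular sequence $u_1,\dots,u_{n-2},fu_{n-1}$ in $\mO_X[u_1,\dots,u_{n-1}]$.

Tensor the complex with $A$ and use $A|_Y\cong N^2$. We obtain short exact sequences
\begin{gather*}
\ses{\mathcal F}{\Sym^kU\otimes A}{N^m},\\
\ses{\mathcal G}{\Sym^{k-1}U\otimes M\otimes A}{\mathcal F},
\end{gather*}
where $\mathcal G$ is a quotient of $\Sym^{k-2}U\otimes\wedge^2M\otimes A$. Since $X$ is a surface, Proposition~\ref{vanishing} gives $H^2(\mathcal G)=0$, and then $H^1(\mathcal F)=0$. Hence
\[
\Sym^kU\otimes H^0(A)\to H^0(Y,N^m)
\]
is surjective. This map factors through $\Sym^kU\otimes H^0(Y,N^2)$, and $H^0(Y,N^2)=\Sym^2U$ by Proposition~\ref{low}. So $\Sym^mU$ surjects onto $H^0(Y,N^m)$. By Lemma~\ref{Y}(2) it surjects onto $H^0(\mO_\Gamma(m))$, which is the required vanishing.
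\end{proof}

\begin{proof}[Proof of Theorems~\ref{section} and~\ref{main}]
Propositions~\ref{low} and~\ref{high} together are Theorem~\ref{section}, which says that $\Gamma$ is ACM. Lemma~\ref{lift} shows that the integral surface $\Sigma\cap H_1$ is ACM, and a second application shows that $\Sigma$ is ACM.
\end{proof}

Normality, which earlier proofs had to establish first, now comes out as a consequence.

\begin{cor}[cf.\ \cite{SV1,Ull}]
Under Hypothesis~\ref{hyp}, the homogeneous coordinate ring of $\Sigma$ is normal.
\end{cor}

\begin{proof}
The variety $\Sigma$ is smooth away from $C$ \cite{Ber}, so its affine cone is smooth in codimension one. The cone is Cohen-Macaulay by Theorem~\ref{main}, and Serre's criterion applies.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{main} uses the characteristic only through the invertibility of $2$, in the description of the double cover $q$. It is therefore valid over any algebraically closed field of characteristic different from $2$.
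\end{rmk}

\end{document}
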